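\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\sH}{\mathsf H}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title[Period map of cyclic coverings]
{Period map of cyclic coverings of $\PP^n$ and Torelli theorems
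for configurations of hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the generic Torelli theorem for all cyclic coverings of $\PP^n$
branching along $m$ hyperplanes in general position, where $n\ge2$ and
$m\ge\max(n+4,7)$: the rational Hodge structure of a very general covering
determines the configuration up to permutation and association.
This includes Dolgachev's Calabi--Yau varieties in every dimension $n\ge3$.
If the covering branches along only some of the hyperplanes, at least three,
then the mixed Hodge structure of the open covering has the same property.
We recover the configuration from the differential of the period map by means
of the syzygies of the Segre variety.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Introduction}
The periods of cyclic coverings of $\PP^n$ branching along hyperplanes are the
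hypergeometric functions of Aomoto and Gelfand. A basic problem is to recover
the hyperplanes from the periods.

We fix integers $n,r\ge2$ and set $m=n+r+2$. Let $\cM$ be the moduli space of
configurations $\ell=(\ell_1,\dots,\ell_m)$ of $m$ numbered hyperplanes
$\ell_i=0$ in general position in $\PP^n$. It is smooth of dimension $nr$.
A configuration $\ell$ has an associated configuration, or Gale dual, $\ell^*$
of $m$ hyperplanes in $\PP^r$. We write $\ell'\sim\ell$ if, up to projective
equivalence, $\ell'$ is a permutation of $\ell$, or $n=r$ and $\ell'$ is a
permutation of $\ell^*$.
Let $d\ge2$ and $0\le a_i<d$ be integers with $d\mid\sum a_i$ and
$\gcd(d,a_1,\dots,a_m)=1$. The equation
\begin{equation}\label{eq:cover}
z^d=\ell_1^{a_1}\cdots\ell_m^{a_m}
\end{equation}
defines an unramified covering $X_\ell^\circ$ of the complement of the $m$
hyperplanes and, after normalization, a branched covering $X_\ell$ of $\PP^n$.

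The Torelli theorems known for such coverings come from curves and K3 surfaces.
Double coverings branching along six lines are K3 surfaces, and were treated by
Matsumoto, Sasaki and Yoshida \cite{MSY}. Matsumoto and Terasoma \cite{MT}
considered triple coverings branching along six lines in special position.
They found that a mixed Hodge structure restores a parameter which the pure one
loses, and they inverted the period map through a curve of genus two.
The case $r=1$, which we exclude, reduces to curves; see Sheng and Xu \cite{SX}.
The generic Torelli theorem of \cite{FNWZ} for an abelian covering branching
along eight lines uses its K3 quotients.
These methods are not available in general. The expected uniformization of $\cM$
by a symmetric domain was disproved in \cite{SYY}, \cite{GSSZ} and \cite{SXZ}.
For double coverings with $m=2n+2$ and $n\ge3$, the monodromy group is Zariski
dense in the symplectic or orthogonal group \cite{SXZ}.
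The variational Torelli theorem of Pardini \cite{P} for abelian coverings needs
sufficiently ample branch divisors and does not apply to hyperplanes.
As far as we know, the generic Torelli problem was open even for double octics,
that is, for $(n,m,d)=(3,8,2)$.

In this paper, we solve the generic Torelli problem for all $n,r\ge2$ with
$m\ge7$, and for all $d$. For very general $\ell\in\cM$ and arbitrary
$\ell'\in\cM$, we prove the following statements (Theorem \ref{th:generic}).
\begin{enumerate}
\item If all the $a_i$ are non-zero, and $H^n(X_\ell,\Q)\simeq H^n(X_{\ell'},\Q)$
as Hodge structures, then $\ell'\sim\ell$.
\item If at least three of the $a_i$ are non-zero, and
$H^n(X^\circ_\ell,\Q)\simeq H^n(X^\circ_{\ell'},\Q)$ as mixed Hodge structures,
then $\ell'\sim\ell$.
\end{enumerate}
The isomorphisms need not respect the lattice, the polarization or the covering
group. For $d=2$ and $m=2n+2$, statement (1) is a generic Torelli theorem for a
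complete family of Calabi--Yau manifolds in each dimension $n\ge3$.
Statement (2) shows that the phenomenon found in \cite{MT} occurs in all
dimensions. For example, if exactly four of the $a_i$ are non-zero, then
$X_\ell$ does not depend on $\ell$, and the mixed Hodge structure supplies all
$nr$ parameters.

We use the variational method of Carlson--Griffiths and Donagi; see \cite{Do} and
\cite{CDT}. An eigenspace of $H^n(X^\circ_\ell,\C)$ has exponents
$\alpha_i\in[0,1)$ whose sum is an integer $s$. We show that the infinitesimal
variation of a single eigenspace determines $\ell$, on an explicit Zariski open
subset of $\cM$, whenever
\begin{equation}\label{eq:adm}
2\le s\le m-2,\qquad (n,r,s)\ne(2,2,3)
\end{equation}
(Theorem \ref{th:var}). In all other cases the infinitesimal variation does not
depend on $\ell$. It also follows that the corresponding hypergeometric systems
have no algebraic transformations other than permutation and association
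(Corollary \ref{cor:transf}).

In \S\ref{sec:ring}, we attach to $\ell$ a subspace $\Sigma\subset V\otimes W$,
where $V$ and $W$ are the spaces of linear forms on $\PP^n$ and $\PP^r$.
This is the fundamental tensor of Dolgachev and Kapranov \cite{DK}. By their work
and that of Vall\`es \cite{V}, it determines a general $\ell$.
In \S\ref{sec:ivhs}, we identify the tangent space of $\cM$ with
$T=(V\otimes W)/\Sigma$, and the infinitesimal variation with the reduction
modulo $\Sigma$ of a module over the Segre ring of $\PP^n\times\PP^r$.
This is a form of the Jacobian ring description used in \cite{T1}, \cite{T2},
\cite{GSSZ} and \cite{SXZ}; compare \cite{B}.

The problem is then to recover $V\otimes W$ from its quotient $T$.
The new point is that the Koszul homology algebra of the Segre ring is not changed
by reduction modulo $\Sigma$. It therefore retains an action of
$GL(V)\times GL(W)$, although this group does not act on $T$.
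In \S\ref{sec:koszul}, we recover the group from the multiplication in Koszul
homology, and $\Sigma$ from the group. This works if the eigenspace has at least
three non-zero Hodge numbers. The case of two Hodge numbers is treated in
\S\ref{sec:two}. The Torelli theorems are proved in \S\ref{sec:torelli}.

We do not prove that the period map separates all points of $\cM/\!\sim$.
For six lines, we do not treat the coverings for which no eigenspace satisfies
\eqref{eq:adm}.

\subsection{Notations}
\begin{enumerate}
\item For a vector space $V$, $\PP(V)$ is the space of lines in $V$.
The symmetric power $S^kV$ is zero for $k<0$, and $S_\mu V$ is the Schur module of
a partition $\mu$.
\item For $J\subset\{1,\dots,m\}$, we set $\ell_J=\prod_{j\in J}\ell_j$.
Objects attached to a second configuration $\ell'$ carry a prime.
\item A \emph{Higgs module} is a pair $(T,M)$ of a vector space $T$ and a finite
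dimensional graded $\Sym T$-module $M$. An isomorphism of Higgs modules consists
of a linear isomorphism $T\to T'$ and a compatible isomorphism $M\to M'$ which
preserves the grading up to a shift. The \emph{width} of $M$ is the number of its
non-zero graded pieces. We say that $T$ acts \emph{faithfully} if no non-zero
vector of $T$ acts by zero.
\item \emph{Very general} means outside a countable union of proper closed
algebraic subvarieties.
\end{enumerate}

\section{Configurations of hyperplanes and their Jacobian rings}\label{sec:ring}

In this section, we define a bigraded ring attached to a configuration and study
its diagonal modules.

\subsection{Association and the fundamental tensor}
We write $\PP^n=\PP(V^*)$, so that $\ell_i\in V$ and any $n+1$ of the $\ell_i$ are
linearly independent. Let $W$ be the dual of the space
$\{(t_i)\in\C^m\mid\sum t_i\ell_i=0\}$, and let $\lambda_i\in W$ be the $i$-th
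coordinate. Then $\dim W=r+1$, any $r+1$ of the $\lambda_i$ are linearly
independent, and
$$
\sum_{i=1}^m\ell_i\otimes\lambda_i=0 .
$$
The associated configuration is $\ell^*=(\lambda_1,\dots,\lambda_m)$ in
$\PP^r=\PP(W^*)$. Association exchanges the roles of $(V,n,\ell_i)$ and
$(W,r,\lambda_i)$.

\begin{definition}
We denote by $\Sigma\subset V\otimes W$ the span of the tensors
$\ell_i\otimes\lambda_i$. We say that $\ell$ is \emph{Veronese} if the points
$[\ell_1],\dots,[\ell_m]$ lie on a rational normal curve in $\PP(V)$.
\end{definition}

The next proposition is a form of the results of \cite{DK} and \cite{V}.
We include a short proof.

\begin{proposition}\label{prop:sigma}
\begin{enumerate}
\item The only relation among the $\ell_i\otimes\lambda_i$ is their sum, so that
$\dim\Sigma=n+r+1$. The elements of $\Sigma$ have no common zero on
$\PP^n\times\PP^r$.
\item The locus of tensors of rank one in $\PP(\Sigma)$ has dimension at most one.
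If $\ell$ is not Veronese, it consists of the $m$ points
$[\ell_i\otimes\lambda_i]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a partition $\{1,\dots,m\}=I\sqcup J$ with $|I|=n+1$, and write
$\ell_j=\sum_{i\in I}e_{ij}\ell_i$ for $j\in J$. All the $e_{ij}$ are non-zero, and
$\lambda_i=-\sum_{j\in J}e_{ij}\lambda_j$ for $i\in I$. Hence
\begin{equation}\label{eq:matrix}
\sigma(t):=\sum_{k=1}^mt_k\ell_k\otimes\lambda_k
=\sum_{i\in I,\,j\in J}(t_j-t_i)e_{ij}\,\ell_i\otimes\lambda_j .
\end{equation}

(1) By \eqref{eq:matrix}, $\sigma(t)=0$ only if all the $t_k$ are equal.
At a point of $\PP^n\times\PP^r$, at most $n$ of the $\ell_i$ and at most $r$ of
the $\lambda_i$ vanish, and $n+r<m$.

(2) Let $\sigma(t)$ have rank one. Suppose first that two of the $t_k$ are equal.
After subtracting a constant, they are zero. If two of the $t_k$ are non-zero,
choose the partition so that each of $I$ and $J$ contains an index with $t_k=0$
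and an index with $t_k\ne0$. The corresponding $2\times2$ submatrix of
\eqref{eq:matrix} has exactly one zero entry, so it has rank two.
This is impossible. Hence $\sigma(t)$ is a multiple of some
$\ell_k\otimes\lambda_k$.

Suppose next that the $t_k$ are distinct. Then $(t_j-t_i)e_{ij}=u_iv_j$ with
non-zero $u_i,v_j$. The rational normal curve
$$
\tau\longmapsto\Big[\sum_{i\in I}\frac{u_i\ell_i}{\tau-t_i}\Big]
$$
passes through $[\ell_k]$ at $\tau=t_k$ for every $k$, so $\ell$ is Veronese.
A rational normal curve is determined by $n+3$ of its points. Therefore $t$ is
unique up to a M\"obius transformation. Since affine transformations do not change
$[\sigma(t)]$, these points form a set of dimension at most one.
\end{proof}

\subsection{The ring $R$ and its duality}
We set
$$
R=\bigoplus_{i,j}R_{i,j}=(\Sym V\otimes\Sym W)/(\Sigma),\qquad
T=R_{1,1}=(V\otimes W)/\Sigma,
$$
and for $c\in\Z$,
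$$
N_c=\bigoplus_jS^{c+j}V\otimes S^jW,\qquad
M_c=M_c(\ell)=N_c/\Sigma N_c=\bigoplus_jR_{c+j,j}.
$$
Then $N_0$ is the Segre ring of $\PP^n\times\PP^r$, and $(T,M_c)$ is a Higgs module
generated by its lowest piece. Association exchanges $M_c$ and $M_{-c}$.

The next proposition holds, with the same proof, for any $n,r\ge1$ and any subspace
$\Sigma$ of dimension $n+r+1$ without common zeros. We call the resulting ring $R$
a \emph{ring of type $(n,r)$}.

\begin{proposition}\label{prop:dual}
\begin{enumerate}
\item For $-n\le c\le r$, a basis of $\Sigma$ is a regular sequence on $N_c$.
\item We have $\dim R_{r,n}=1$. For $-n\le i-j\le r$, the multiplication
$$
R_{i,j}\times R_{r-i,n-j}\to R_{r,n}
$$
is a perfect pairing. In this range, $R_{i,j}\ne0$ if and only if $0\le i\le r$
and $0\le j\le n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $N_c=\bigoplus_jH^0(\PP^n\times\PP^r,\cO(c+j,j))$. For $-n\le c\le r$,
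the K\"unneth formula gives $H^q(\cO(c+j,j))=0$ for $0<q<n+r$ and all $j$.
Thus $N_c$ is a maximal Cohen--Macaulay module over $N_0$. A basis of $\Sigma$ is a
system of parameters of $N_0$.

(2) The canonical module of $N_0$ is $\bigoplus_jH^0(\cO(j-n-1,j-r-1))$, which is
$N_{r-n}$ up to a shift. Multiplication identifies $\Hom_{N_0}(N_c,N_{r-n})$ with
$N_{r-n-c}$. For $-n\le c\le r$, both facts are preserved by reduction modulo the
regular sequence \cite[3.3.3, 3.3.5]{BH}. So $M_{r-n}$ is the canonical module of
the Artinian ring $M_0$, and $\Hom_{M_0}(M_c,M_{r-n})=M_{r-n-c}$.
The socle of $M_{r-n}$ is its top piece, which comes from $j=n+r+1$ and is
$R_{r,n}$. Matlis duality gives the perfect pairing.
Finally, a monomial which is non-zero in $R_{r,n}$ has a factor of each bidegree
$(i,j)$ with $0\le i\le r$ and $0\le j\le n$.
\end{proof}

\begin{lemma}\label{lem:ann}
\begin{enumerate}
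\item Let $1\le c\le r-1$ and $f\in S^cV=R_{c,0}$. Then the conditions
$V\lambda_if=0$, $\lambda_if=0$ and $\ell_i\mid f$ are equivalent.
\item If $0\ne u\in R_{r-1,1}$, then $\dim\{x\in V\mid xu=0\}\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $\lambda_if$ is zero if and only if it is orthogonal to
$R_{r-c,n-1}=V\cdot R_{r-c-1,n-1}$. This proves the first equivalence.
It also shows that the kernel of $\lambda_i$ on $S^cV$ is dual to
$(R/\lambda_iR)_{r-c,n}$. Now $R/\lambda_iR$ is the ring of type $(n,r-1)$ attached
to the configuration with $\ell_i$ deleted. By its duality, the kernel has the
dimension of $S^{c-1}V$. The kernel contains $\ell_iS^{c-1}V$, so the two are equal.

(2) Suppose that a two dimensional subspace $V_0\subset V$ kills $u$.
By duality $uR_{1,n-1}\ne0$, so $(R/V_0R)_{1,n-1}\ne0$.
The image of $\Sigma$ in $(V/V_0)\otimes W$ has no common zero on
$\PP^{n-2}\times\PP^r$. If $n=2$, this image is the whole space, and
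$(R/V_0R)_{1,1}=0$. If $n\ge3$, then $n+r-1$ general elements of the image have no
common zero. Hence $R/V_0R$ is a quotient of a ring of type $(n-2,r)$, which
vanishes in bidegree $(1,n-1)$ by Proposition \ref{prop:dual}.
In both cases we have a contradiction.
\end{proof}

\subsection{The modules $M_c$}
The ideal of $N_0$ in $\Sym(V\otimes W)$ is generated by the space
$$
Q=\textstyle\bigwedge^2V\otimes\bigwedge^2W
$$
of $2\times2$ minors. Since a basis of $\Sigma$ is regular on $N_0$, the space $Q$
injects into $S^2T$. We have $M_0=\Sym T/(Q)$.

\begin{proposition}\label{prop:module}
Let $-n\le c\le r$.
\begin{enumerate}
\item The width of $M_c$ is one for $c=-n,r$, two for $c=1-n,r-1$, and at least
three otherwise.
\item If the width is at least two, then $T$ acts faithfully on $M_c$.
If it is at least three, then the annihilator of $M_c$ in $S^2T$ is $Q$.
\item If the width is at least two, then $M_c$ is indecomposable as a graded
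$\Sym T$-module.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) This follows from Proposition \ref{prop:dual} (2).

(2) Let $k\in\{1,2\}$, $k-n\le c\le r-k$ and $0\ne u\in R_{k,k}$. There is a
monomial $w$ of bidegree $(r-k,n-k)$ with $uw\ne0$. It has a factor of bidegree
$(c,0)$ if $c\ge0$, and one of bidegree $(0,-c)$ if $c\le0$. This factor is an
element of $M_c$ not killed by $u$. Since $R_{1,1}=T$ and $R_{2,2}=S^2T/Q$, both
statements follow.

(3) We show that a graded endomorphism is a scalar. By association, we may assume
$c\ge0$. The case $c=0$ is clear, so let $1\le c\le r-1$.
By Lemma \ref{lem:ann} (1), $\ell_iS^{c-1}V$ is the common kernel on $S^cV$ of the
elements of $V\lambda_i\subset T$. Hence it is preserved by the endomorphism.
Taking intersections, we see that every $\ell_J$ with $|J|=c$ is an eigenvector.
For $|I|=c-1$, the $\ell_I\ell_i$ with $i\notin I$ are at least $n+2$ vectors in
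general position in $\ell_IV$, so they have the same eigenvalue.
Therefore all the $\ell_J$ have the same eigenvalue. They span $S^cV$, by induction
on $c$, and $S^cV$ generates $M_c$.
\end{proof}

\section{Infinitesimal variation of Hodge structures of the coverings}
\label{sec:ivhs}

In this section, we identify the differential of the period map with the modules
$M_c$.

\subsection{Eigenspaces}\label{subsec:eigen}
Let $D$ be the union of the hyperplanes $D_i=\{\ell_i=0\}$. After normalizing the
equations $\ell_i$, the varieties $X^\circ_\ell$ and $X_\ell$ form families over
$\cM$. For $0\ne k\in\Z/d\Z$, let $\alpha_i$ be the fractional part of $ka_i/d$, and
set
$$
s=s(k)=\sum_{i=1}^m\alpha_i\in\{1,\dots,m-1\}.
$$
We denote by $H_\alpha$ the eigenspace of $H^n(X_\ell^\circ,\C)$ for the character
by which the covering group acts on $\prod\ell_i^{\alpha_i}$. The spaces $H_\alpha$
form a flat bundle on $\cM$, which is a hypergeometric system of type
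$E(n+1,m)$. By Griffiths transversality, the Gauss--Manin connection makes
$\Gr_FH_\alpha$ into a Higgs module over the tangent space of $\cM$ at $\ell$.
This is the infinitesimal variation of $H_\alpha$.

Let $Y\to\PP^n$ be the covering obtained by adjoining the $d$-th roots of all the
$\ell_i/\ell_j$. It is smooth, and the inverse image of $D$ has normal crossings.
Since $X_\ell$ is a quotient of $Y$, the Hodge structure $H^n(X_\ell,\Q)$ is pure.
If all the $\alpha_i$ are non-zero, then the local monodromy is non-trivial around
every $D_i$, and the corresponding eigenspace of $H^n(X_\ell,\C)$ is $H_\alpha$.
If some $\alpha_i$ is zero, that eigenspace comes from a quotient of $X_\ell$ which
does not depend on $D_i$. It is then killed by the tangent vectors which move only
$D_i$. The tangent space acts by zero on the invariant parts of
$H^n(X_\ell,\C)$ and $H^n(X^\circ_\ell,\C)$, since each has a single Hodge type.

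\subsection{Comparison with the ring $R$}

\begin{proposition}\label{prop:ivhs}
The infinitesimal variation of $H_\alpha$ at $\ell$ is isomorphic to $(T,M_c)$,
where $c=r+1-s$.
\end{proposition}

\begin{proof}
The sheaf of logarithmic $p$-forms on $Y$ is the pull back of
$\Omega^p(\log D)$. The eigensheaf of the direct image of $\cO_Y$ consists of the
functions $f\prod\ell_i^{\alpha_i}$ with $f$ in $\cO(-s)$. By \cite{D1}, we have
$$
\Gr_F^{n-j}H_\alpha=H^j(\PP^n,\Omega^{n-j}(\log D)(-s)).
$$
Set $\cE=T_{\PP^n}(-\log D)$. The sequence
$0\to\cE\to T_{\PP^n}\to\bigoplus\cO_{D_i}(1)\to0$ shows that the Kodaira--Spencer
map identifies the tangent space of $\cM$ with $H^1(\cE)$. This space acts on
$\Gr_FH_\alpha$ by cup product and contraction \cite[1.4.1.7]{K}.
Since $\Omega^n(\log D)=\cO(r+1)$, we have
$\Omega^{n-j}(\log D)(-s)=\bigwedge^j\cE\otimes\cO(c)$, and contraction becomes the
exterior product up to sign.

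A local section of $\cE$ is a vector field $\xi$ of degree zero on $V^*$, modulo the
Euler field, such that $\xi\ell_i=t_i\ell_i$ for regular functions $t_i$.
A tuple $(t_i)$ comes from such a field if and only if
$\sum t_i\ell_i\otimes\lambda_i=0$. By Proposition \ref{prop:sigma} (1), we get the
exact sequence
$$
0\to\cE\to\Sigma\otimes\cO\to W\otimes\cO(1)\to0,
$$
which is dual to that of \cite[Theorem 3.5]{DK}. Hence
$\bigwedge^j\cE\otimes\cO(c)$ has the right resolution
$$
\textstyle
\bigwedge^j\Sigma\otimes\cO(c)\to\bigwedge^{j-1}\Sigma\otimes W\otimes\cO(c+1)
\to\cdots\to S^jW\otimes\cO(c+j).
$$
As $c\ge-n$, its terms have no higher cohomology. Therefore
$H^j(\bigwedge^j\cE\otimes\cO(c))$ is the cokernel of the last map on global
sections, which is $R_{c+j,j}$. In the same way, $H^1(\cE)=T$.
These resolutions are twists of the strands of a Koszul complex, so they are
compatible with products. Thus the cup product
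$T\times R_{c+j,j}\to R_{c+j+1,j+1}$ is the multiplication of $R$, up to a non-zero
constant depending on $j$. We remove the constants by rescaling the graded pieces.
\end{proof}

\section{Koszul homology of the Segre variety}\label{sec:koszul}

Throughout this section, we assume $(n,r)\ne(2,2)$. We show that the subspace
$Q\subset S^2T$ determines $\Sigma\subset V\otimes W$.

\subsection{Automorphisms of the Koszul homology algebra}
Let
$$
\sH=\bigoplus_{p,q}\sH_{p,q}=\Tor^{\Sym(V\otimes W)}(N_0,\C)
$$
be the homology algebra of the Koszul complex $\bigwedge(V\otimes W)\otimes N_0$.
Here $p$ is the homological degree and $q$ the internal degree. The group
$K=GL(V)\times GL(W)$ acts on $\sH$ by algebra automorphisms. We use two known
results. By Lascoux's theorem (\cite{L}, \cite[6.1.3]{W}), we have $\sH_{1,2}=Q$ and
\begin{align}\label{eq:lascoux}
\sH_{3,4}&=\textstyle(S_{31}V\otimes\bigwedge^4W)\oplus(S_{211}V\otimes S_{211}W)
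\oplus(\bigwedge^4V\otimes S_{31}W),\\
\sH_{4,6}&=S_{222}V\otimes S_{222}W.\nonumber
\end{align}
By the theorem of Avramov and Golod \cite[3.4.5]{BH}, the Koszul homology of a
Gorenstein quotient of codimension $e$ of a polynomial ring is a Poincar\'e duality
algebra with top degree $e$.

Let $G\subset GL(Q)$ be the image of the group of automorphisms of the bigraded
algebra $\sH$. It is an algebraic group.

\begin{proposition}\label{prop:aut}
The identity component $G^0$ of $G$ is the image of $K$.
\end{proposition}

\begin{proof}
By symmetry, we may assume $\dim V\ge4$. We choose bases $(x_a)$ of $V$ and $(y_i)$
of $W$, and write the weights of $K$ as monomials in them. The weight spaces of $Q$
are the lines spanned by
$$
q(ab,ij)=(x_a\wedge x_b)\otimes(y_i\wedge y_j).
$$
The Lie algebra of $G$ consists of the restrictions to $Q$ of the derivations of
$\sH$ of bidegree $(0,0)$. These derivations form a $K$-module on which the center
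of $K$ acts trivially. Every irreducible summand of such a module has a non-zero
vector of weight zero. So it suffices to show that a derivation $\delta$ of weight
zero acts on $Q$ as an element of the Lie algebra of $K$. Such a $\delta$ preserves
all weight spaces, and multiplies $q(ab,ij)$ by a scalar $\delta(ab,ij)$.
We must find $u_a,v_i\in\C$ with
\begin{equation}\label{eq:additive}
\delta(ab,ij)=u_a+u_b+v_i+v_j .
\end{equation}

Take four distinct indices $a,b,g,h$ for $V$ and three distinct indices $i,j,k$
for $W$. By \eqref{eq:lascoux}, the weights
$$
x_a^2x_bx_g\,y_i^2y_jy_k,\qquad x_ax_b^2x_g\,y_iy_j^2y_k
$$
have multiplicity one in $\sH_{3,4}$. Let $z$ and $z'$ be non-zero vectors of these
weights. They are eigenvectors of $\delta$. The weights
$$
x_a^2x_b^2x_g^2\,y_i^2y_j^2y_k^2,\qquad x_a^2x_b^2x_gx_h\,y_i^2y_j^2y_k^2
$$
have multiplicity one in $\sH_{4,6}$. The first of these weight spaces contains the
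products $z\,q(bg,jk)$ and $z'q(ag,ik)$. The second contains $z\,q(bh,jk)$ and
$z'q(ah,ik)$.

We claim that the four products are non-zero. The sum of the weight spaces of $\sH$
involving only $x_a,x_b,x_g,y_i,y_j,y_k$ is the Koszul homology of the Segre ring of
$\PP^2\times\PP^2$, because the same is true for the Koszul complex. That ring is
Gorenstein of codimension $4$, and its top homology has weight
$x_a^2x_b^2x_g^2\,y_i^2y_j^2y_k^2$. By Poincar\'e duality, $z$ and $z'$ have
non-zero products with the minors of complementary weight. These are the first two
products. Next, let $e$ be the derivation of $\sH$ given by the element of
$\mathfrak{gl}(V)$ which sends $x_h$ to $x_g$ and kills the other basis vectors.
It kills $z$ and $z'$, whose weights do not involve $x_h$. Hence it sends the last
two products to the first two, and the claim follows.

We now compare the eigenvalues of $\delta$ on the two products in each weight
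space, and subtract the two resulting equations. This gives
\begin{equation}\label{eq:relation}
\delta(bh,jk)-\delta(bg,jk)=\delta(ah,ik)-\delta(ag,ik).
\end{equation}
Fix $g$ and $h$. By \eqref{eq:relation}, the difference
$\delta(bh,P)-\delta(bg,P)$ does not change if we change $b$ and, at the same time,
one index of the pair $P$. Any two pairs can be joined by an even number, and also
by an odd number, of such changes, since $\dim W\ge3$. Hence the difference is a
number $u_{gh}$ independent of $b$ and $P$. For distinct $g,h,l$, a fourth index $b$
gives $u_{gh}+u_{hl}=u_{gl}$. Thus $u_{gh}=u_h-u_g$ for some numbers $u_a$, and
$\delta(ab,P)-u_a-u_b$ depends only on $P$. If $\dim W=3$, any function of the three
pairs $ij$ has the form $v_i+v_j$. If $\dim W\ge4$, the same argument with $V$ and
$W$ exchanged shows that our function has this form. This proves
\eqref{eq:additive}.
\end{proof}

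\subsection{Reconstruction of the fundamental tensor}
The unique closed orbit of $K$ in $\PP(Q)$ is
$$
\Pi=\operatorname{Grass}(2,V)\times\operatorname{Grass}(2,W),
$$
where $(A,B)\in\Pi$ corresponds to the line $\bigwedge^2A\otimes\bigwedge^2B$.
This line is spanned by a non-degenerate element of $S^2(A\otimes B)$.
Let $\cF$ be the vector bundle on $\Pi$ with fibers $A\otimes B$. Then
\begin{equation}\label{eq:sections}
H^0(\Pi,\cF^*)=(V\otimes W)^*.
\end{equation}
Let $\Pi_0\subset\Pi$ be the open set where $A\otimes B\to T$ is injective.

\begin{lemma}\label{lem:codim}
The complement of $\Pi_0$ has codimension at least two.
\end{lemma}

\begin{proof}
Suppose that $A\otimes B$ contains a non-zero $\sigma\in\Sigma$. If $\sigma$ has rank
two, it determines $(A,B)$. The space $\PP(\Sigma)$ has dimension $n+r$ and contains
the tensor $\sum_{i\le3}\ell_i\otimes\lambda_i$ of rank three. So these $(A,B)$ form
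a set of dimension at most $n+r-1$. If $\sigma=x\otimes y$, then $x\in A$ and
$y\in B$. By Proposition \ref{prop:sigma} (2), these $(A,B)$ form a set of dimension
at most $1+(n-1)+(r-1)=n+r-1$. Finally, $\dim\Pi=2(n+r)-4$ and $n+r\ge5$.
\end{proof}

\begin{theorem}\label{th:lift}
Let $\ell,\ell'\in\cM$, and let $\varphi:T\to T'$ be a linear isomorphism which maps
$Q\subset S^2T$ onto $Q'\subset S^2T'$.
\begin{enumerate}
\item The map $\varphi$ lifts to an isomorphism
$\widetilde\varphi:V\otimes W\to V'\otimes W'$ with
$\widetilde\varphi(\Sigma)=\Sigma'$. This lift is a tensor product of isomorphisms,
possibly composed with the exchange of the factors if $n=r$.
\item If $\ell$ is not Veronese, then $\ell'\sim\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Since a basis of $\Sigma$ is a regular sequence on $N_0$, the surjection of
Koszul complexes $\bigwedge(V\otimes W)\otimes N_0\to\bigwedge T\otimes M_0$ is a
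quasi-isomorphism of differential graded algebras. Hence
$$
\sH\simeq\Tor^{\Sym T}(\Sym T/(Q),\C)
$$
as bigraded algebras, and in bidegree $(1,2)$ this is the identity of $Q$.
Therefore $\varphi$ induces an isomorphism $\sH\to\sH'$ which extends
$S^2\varphi:Q\to Q'$. It follows that $S^2\varphi$ conjugates $G^0$ to $G'^0$.
By Proposition \ref{prop:aut}, it induces an isomorphism $\psi:\Pi\to\Pi'$ of the
closed orbits.

For $(A,B)\in\Pi_0$, the corresponding element of $S^2T$, regarded as a map
$T^*\to T$, has image $A\otimes B\subset T$. Thus $\varphi$ induces an isomorphism
$\cF\to\psi^*\cF'$ over $\Pi_0\cap\psi^{-1}(\Pi'_0)$. By Lemma \ref{lem:codim}, this
isomorphism and its inverse extend to $\Pi$. By \eqref{eq:sections}, we obtain an
isomorphism $\widetilde\varphi:V\otimes W\to V'\otimes W'$ which maps $A\otimes B$
onto $A'\otimes B'$ whenever $\psi(A,B)=(A',B')$. It covers $\varphi$, since the
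subspaces $A\otimes B$ span $V\otimes W$. Hence $\widetilde\varphi(\Sigma)=\Sigma'$.

The union of the subspaces $A\otimes B$ is the variety of tensors of rank at most
two. Its singular locus is the cone over the Segre variety. So $\widetilde\varphi$
induces an isomorphism $\PP(V)\times\PP(W)\to\PP(V')\times\PP(W')$, and it has the
stated form.

(2) By Proposition \ref{prop:sigma} (2), $\PP(\Sigma)$ contains exactly $m$ points
of rank one. By (1), so does $\PP(\Sigma')$, and $\widetilde\varphi$ maps the set
$\{[\ell_i\otimes\lambda_i]\}$ onto the set $\{[\ell'_i\otimes\lambda'_i]\}$.
We project these sets to the factors.
\end{proof}

\section{Eigenspaces with two Hodge numbers}\label{sec:two}

In this section, we allow $(n,r)=(2,2)$ and study the module
$$
M_{r-1}=R_{r-1,0}\oplus R_{r,1}=S^{r-1}V\oplus(S^{n-1}W)^*.
$$
The whole of $S^2T$ kills it, so we cannot read off $Q$. We use the vectors of
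minimal rank instead.

\subsection{Vectors of minimal rank}

\begin{proposition}\label{prop:rank}
\begin{enumerate}
\item For $0\ne f\in S^{r-1}V$, we have $\dim Tf\ge n$.
\item For $|J|=r-1$, we have $\dim T\ell_J=n$. For two distinct such sets $J_1,J_2$,
we have $T\ell_{J_1}\cap T\ell_{J_2}\ne0$ if and only if $|J_1\cup J_2|=r$.
\item Suppose that no $n+4$ of the points $[\ell_i]$ lie on a rational normal curve.
If $\dim Tf=n$, then $f$ is a multiple of some $\ell_J$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Set $W_0=\{y\in W\mid yf=0\}$. By duality $fR_{1,n}\ne0$, so $W_0\ne W$.
For $y\notin W_0$, the map
$$
\mu_y:V\to Tf,\qquad x\mapsto xyf
$$
has rank at least $n$ by Lemma \ref{lem:ann} (2).

(2) The orthogonal complement of $T\ell_J$ in $S^{n-1}W$ contains the part of degree
$n-1$ of the ideal $(\lambda_j\mid j\in J)$. This part has codimension $n$.
By (1), it is the whole orthogonal complement. Hence
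$T\ell_{J_1}\cap T\ell_{J_2}\ne0$ if and only if the $\lambda_j$ with
$j\in J_1\cup J_2$ do not span $W$.

(3) For $y\notin W_0$, the map $\mu_y$ is now surjective. On $\PP(W/W_0)$ we get an
exact sequence of vector bundles
\begin{equation}\label{eq:kernel}
0\to\mathcal L\to V\otimes\cO\to Tf\otimes\cO(1)\to0,
\end{equation}
where $\mathcal L\simeq\cO(-n)$ has fiber $\ker\mu_y$ at $[y]$.
Set $I=\{i\mid\lambda_i\notin W_0\}$. For $i\in I$, the kernel of $\mu_{\lambda_i}$
is spanned by $\ell_i$. Since $W_0$ contains at most $r$ of the $\lambda_i$, the
$\ell_i$ with $i\in I$ span $V$. In particular $\dim W/W_0\ge2$.

If $h$ is the hyperplane class, \eqref{eq:kernel} gives $(1-nh)(1+h)^n=1$.
The coefficient $\binom n2-n^2$ of $h^2$ is not zero, so $h^2=0$ and
$\dim W/W_0=2$. Thus $\mathcal L$ defines a non-degenerate map $\PP^1\to\PP(V)$ of
degree $n$. Its image is a rational normal curve through the points $[\ell_i]$,
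$i\in I$. By the assumption, $|I|\le n+3$. So at least $r-1$ of the $\lambda_j$ kill
$f$. By Lemma \ref{lem:ann} (1), the corresponding $\ell_j$ divide $f$.
\end{proof}

\subsection{Reconstruction of the configuration}

\begin{theorem}\label{th:two}
Let $\ell,\ell'\in\cM$, and suppose that no $n+4$ of the points $[\ell_i]$ lie on a
rational normal curve. If $(T,M_{r-1}(\ell))\simeq(T',M_{r-1}(\ell'))$, then $\ell'$
is projectively equivalent to a permutation of $\ell$.
\end{theorem}

\begin{proof}
Let $g:S^{r-1}V\to S^{r-1}V'$ be the isomorphism of the lowest pieces.
By Proposition \ref{prop:rank}, $g^{-1}$ maps the $\binom m{r-1}$ points $[\ell'_J]$
into the set of the points $[\ell_J]$, hence onto it. So $g$ induces a permutation
of the subsets $J$ of size $r-1$. By Proposition \ref{prop:rank} (2), it preserves
the relation $|J_1\cup J_2|=r$, that is, it is an automorphism of the Johnson graph.
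Such an automorphism is induced by a permutation of $\{1,\dots,m\}$, composed with
complementation possibly if $m=2(r-1)$ \cite[9.1.2]{BCN}.

Complementation cannot occur. Indeed, for $|I|=r-2$, the $n+4$ vectors
$\ell_I\ell_i$ with $i\notin I$ lie in $\ell_IV$ and are linearly dependent.
They would be sent to multiples of the vectors $\ell'_L/\ell'_i$, $i\in L$, for a
set $L$. These are linearly independent, as one sees by restricting to the
hyperplanes $\ell'_i=0$.

After renumbering, we have $g[\ell_J]=[\ell'_J]$ for all $J$. For $|I|=r-2$, the
restriction $g:\ell_IV\to\ell'_IV'$ gives a projective transformation $g_I$ with
$g_I[\ell_i]=[\ell'_i]$ for $i\notin I$. Let $I$ run over the subsets of size $r-2$
of $\{n+3,\dots,m\}$. The maps $g_I$ agree on the first $n+2$ points, so they are
equal. Every index lies outside one of these sets $I$, and the theorem follows.
\end{proof}

\section{Torelli theorems and parameters of configurations}\label{sec:torelli}

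In this section, we combine the two reconstructions and pass from infinitesimal
variations to Hodge structures.

\subsection{The variational Torelli theorem}

\begin{theorem}\label{th:var}
Let $\alpha$ be a system of exponents whose sum $s$ satisfies \eqref{eq:adm}.
Let $\ell\in\cM$ satisfy the following condition.
\begin{enumerate}
\item If $3\le s\le m-3$, then $\ell$ is not Veronese.
\item If $s=2$, then no $n+4$ of the points $[\ell_i]$ lie on a rational normal
curve.
\item If $s=m-2$, then no $r+4$ of the points $[\lambda_i]$ lie on a rational normal
curve.
\end{enumerate}
Suppose that the infinitesimal variation of $H_\alpha$ at $\ell$ is isomorphic to
that of some $H_{\alpha'}$ at some $\ell'\in\cM$. Then $\ell'\sim\ell$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:ivhs}, we have $(T,M_c(\ell))\simeq(T',M_{c'}(\ell'))$ with
$c=r+1-s$. The two modules have the same width. In case (1), the width is at least
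three and $(n,r)\ne(2,2)$. By Proposition \ref{prop:module} (2), the isomorphism
$T\to T'$ maps $Q$ onto $Q'$, and we apply Theorem \ref{th:lift}.

In cases (2) and (3), the width is two. We replace $\ell$ by $\ell^*$ if $c=1-n$, and
$\ell'$ by $\ell'^*$ if $c'=1-n$. Each module then has the form studied in
\S\ref{sec:two}, for a configuration in $\PP^n$ or in $\PP^r$. The ratio of the
dimensions of the two pieces is $r/n$ in the first case and $n/r$ in the second.
So the two configurations lie in projective spaces of the same dimension, and we
apply Theorem \ref{th:two}.
\end{proof}

\begin{remark}
The condition on $\ell$ holds on a non-empty Zariski open subset of $\cM$.
The range \eqref{eq:adm} cannot be enlarged. For $s=1$ and $s=m-1$, the action of $T$
is zero. For $(n,r,s)=(2,2,3)$, the Higgs module is given by a non-degenerate
quadratic form on $\C^4$, and does not depend on $\ell$. Veronese configurations must
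also be excluded, since they all have isomorphic fundamental tensors \cite{DK}.
\end{remark}

\subsection{The generic Torelli theorem}
We first find a suitable eigenspace. When all the $a_i$ are non-zero, the following
lemma amounts to the known fact that Lauricella's system has infinite monodromy for
$m\ge7$; see \cite{CW}.

\begin{lemma}\label{lem:char}
If $m\ge7$ and at least three of the $a_i$ are non-zero, then $2\le s(k)\le m-2$ for
some $k$ prime to $d$.
\end{lemma}

\begin{proof}
Let $m_0$ be the number of non-zero $a_i$. We have $s(1)+s(-1)=m_0$. If $m_0<m$, the
larger of $s(1)$ and $s(-1)$ lies between $2$ and $m_0-1\le m-2$.

Let $m_0=m$, and suppose $s(k)\in\{1,m-1\}$ for all $k$ prime to $d$. Then
$\sum_i\|ka_i/d\|\le1$, where $\|x\|$ is the distance from $x$ to $\Z$.
Set $\zeta=e^{2\pi\sqrt{-1}/d}$. Since $|1-\zeta^{ka_i}|\le2\pi\|ka_i/d\|$, the
inequality of the arithmetic and geometric means gives
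$$
\prod_{i=1}^m|1-\zeta^{ka_i}|\le(2\pi/m)^m<1 .
$$
So all the conjugates of the non-zero algebraic integer $\prod_i(1-\zeta^{a_i})$ have
absolute value less than one. This is impossible.
\end{proof}

\begin{theorem}\label{th:generic}
Let $n,r\ge2$ and $m=n+r+2\ge7$. Let $\ell\in\cM$ be very general, and let
$\ell'\in\cM$ be arbitrary.
\begin{enumerate}
\item Suppose that all the $a_i$ are non-zero. If $H^n(X_\ell,\Q)$ and
$H^n(X_{\ell'},\Q)$ are isomorphic Hodge structures, then $\ell'\sim\ell$.
For isomorphisms of the polarized integral Hodge structures on the primitive
cohomology, this holds for all $\ell$ in a non-empty Zariski open subset of $\cM$.
\item Suppose that at least three of the $a_i$ are non-zero. If
$H^n(X^\circ_\ell,\Q)$ and $H^n(X^\circ_{\ell'},\Q)$ are isomorphic mixed Hodge
structures, then $\ell'\sim\ell$.
\end{enumerate}
Both statements also hold for $m=6$, if $s(k)\in\{2,4\}$ for some $k$ prime to $d$.
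\end{theorem}

\begin{proof}
By Lemma \ref{lem:char}, or by the assumption if $m=6$, there is a $k$ prime to $d$
such that $s(k)$ satisfies \eqref{eq:adm}. Let $\alpha$ be its system of exponents.
Let $\cH$ be the variation over $\cM$ considered in (1) or (2). In both cases,
$H_\alpha$ is one of its eigenspaces.

We argue as in \cite{CDT}. Let $p_1,p_2$ be the projections of $\cM\times\cM$.
An isomorphism $\cH_\ell\to\cH_{\ell'}$ is, after scaling, an integral Hodge class of
$\Hom(p_1^*\cH,p_2^*\cH)$. The locus of integral Hodge classes of bounded norm in a
polarized variation is algebraic and finite over the base \cite{CDK}. The same holds
for admissible variations of mixed Hodge structure, such as those of geometric origin
\cite{BPS}. Invertibility is preserved by parallel transport. Hence the pairs
$(\ell,\ell')$ with $\cH_\ell\simeq\cH_{\ell'}$ are covered by countably many
irreducible varieties $Z$, finite over $\cM\times\cM$, over each of which
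$p_1^*\cH\simeq p_2^*\cH$. Integral isometries have a fixed norm, so for them
finitely many $Z$ suffice. We remove from $\cM$ the closure of $p_1(Z)$ for each $Z$
which does not dominate the first factor. It remains to show that every other $Z$
maps into the set $\{\ell'\sim\ell\}$. This set is closed, being a finite union of
graphs of automorphisms of $\cM$. So it is enough to consider a general point of $Z$.

Let $(\ell,\ell')$ be the image of such a point. Then $\ell$ satisfies the condition
of Theorem \ref{th:var}, and $p_1:Z\to\cM$ has a local section through the point.
This gives a holomorphic germ $h:(\cM,\ell)\to(\cM,\ell')$ with $\cH\simeq h^*\cH$.
The space $T$ acts faithfully on $\Gr_FH_\alpha$ by Proposition \ref{prop:module}.
Hence $dh:T\to T'$ is injective, and so bijective. Thus the Higgs modules
$\Gr_F\cH_\ell$ and $\Gr_F\cH_{\ell'}$ are isomorphic.

The summand $\Gr_FH_\alpha$ of the first is indecomposable by Proposition
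\ref{prop:module} (3). By the Krull--Schmidt theorem, it is isomorphic to a direct
summand of one eigenspace of the second. Then $T'$ acts faithfully on that
eigenspace. By \S\ref{subsec:eigen}, the eigenspace is $\Gr_FH_{\alpha'}$ for some
$\alpha'$, and its width is at least two. So it is also indecomposable, and it is
isomorphic to $\Gr_FH_\alpha$. Theorem \ref{th:var} gives $\ell'\sim\ell$.
\end{proof}

The last sentence of the theorem applies to the triple coverings
$z^3=\ell_1\cdots\ell_6$ of $\PP^2$, of which the surfaces of \cite{MT} are
degenerations.

\subsection{Calabi--Yau varieties}
Let $d=2$, $m=2n+2$ and $a_1=\dots=a_m=1$. Then $X_\ell$ has a crepant resolution
which is a Calabi--Yau manifold, and all its infinitesimal deformations come from
$\cM$ \cite[\S2.1]{SXZ}.

\begin{corollary}\label{cor:cy}
Let $n\ge3$. For very general $\ell$ and arbitrary $\ell'$, the Hodge structures
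$H^n(X_\ell,\Q)$ and $H^n(X_{\ell'},\Q)$ of these double coverings are isomorphic if
and only if $\ell'\sim\ell$.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{th:generic}. The other is the classical relation
between an intersection of quadrics and its discriminant covering (compare
\cite{T1}), which we recall. The variety $Y$ of \S\ref{subsec:eigen} is the base
locus in $\PP^{m-1}$ of the quadrics $\sum\lambda_i(y)z_i^2=0$, $y\in\PP^r=\PP^n$.
Let $\mathcal Q\subset\PP^r\times\PP^{m-1}$ be the total space of these quadrics, and
let $\chi$ be the character of the group of sign changes of the $z_i$ given by the
product of the signs. The projection to $\PP^{m-1}$ has fibers $\PP^{n}$ over $Y$ and
$\PP^{n-1}$ elsewhere. It identifies the $\chi$-part of $H^{3n}(\mathcal Q,\Q)$ with
$H^n(X_\ell,\Q)^-(-n)$, where the minus sign denotes the anti-invariant part.
Now consider the projection to $\PP^r$. If $\lambda_i(y)=0$, the sign change of $z_i$
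lies in a connected group of automorphisms of the fiber, so the cohomology of the
fiber has no $\chi$-part. For a smooth fiber, the $\chi$-part is the primitive part
$\Q(-n)$ in degree $2n$, with the monodromy of $\sqrt{\lambda_1\cdots\lambda_m}$.
So the $\chi$-part of $H^{3n}(\mathcal Q,\Q)$ is also $H^n(X_{\ell^*},\Q)^-(-n)$.
The invariant parts for $\ell$ and $\ell^*$ are both $H^n(\PP^n,\Q)$.
\end{proof}

\subsection{Transformations of hypergeometric systems}
Gauss's hypergeometric function has quadratic, cubic and higher transformations for
special exponents. Part (2) of the next corollary shows that nothing of this kind
happens in the range \eqref{eq:adm}. Part (1) requires no genericity.

\begin{corollary}\label{cor:transf}
Let $\alpha$ and $\alpha'$ be systems of rational exponents, and suppose that the sum
$s$ of $\alpha$ satisfies \eqref{eq:adm}.
\begin{enumerate}
\item Let $\ell,\ell'$ be arbitrary points of $\cM$. If there is an isomorphism of
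germs $h:(\cM,\ell)\to(\cM,\ell')$ with $H_\alpha\simeq h^*H_{\alpha'}$ as filtered
flat bundles, then $\ell'\sim\ell$.
\item Suppose that all the $\alpha_i$ and $\alpha'_i$ are non-zero. Let $Z$ be an
irreducible variety with \'etale morphisms $f,f':Z\to\cM$. If $f^*H_\alpha$ and
$f'^*H_{\alpha'}$ have isomorphic projective monodromy representations, then
$f'(z)\sim f(z)$ for all $z\in Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Theorem \ref{th:var}, $h(x)\sim x$ for a dense set of points $x$ near $\ell$.
The relation $\sim$ is closed.

(2) The two local systems differ by a character of $\pi_1(Z)$. Their determinants
have finite order \cite[4.2.8]{D1}, and hence so does this character. After a finite
\'etale covering of $Z$, the local systems are isomorphic. By \cite[1.13]{D2}, a
polarizable complex variation of Hodge structure on $Z$ is a direct sum of variations
with irreducible monodromy, and an irreducible local system underlies at most one
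such variation, up to a shift. Since the Higgs module of $f^*H_\alpha$ is
indecomposable, its monodromy is irreducible. So the isomorphism preserves the Hodge
filtrations up to a shift, and we conclude as in (1).
\end{proof}

\end{document}
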